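\documentclass[onetabnum,onefignum,final]{siamart171218}
\usepackage{amssymb,amsmath}

\newtheorem{ass}[theorem]{Assumption}
\newsiamremark{rem}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dt}{\Delta t}

\begin{document}
\title{Error analysis for finite difference schemes for\\
rotationally symmetric Willmore, surface diffusion\\
and Ricci flow of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove error bounds for fully discrete finite difference approximations of surface diffusion, Willmore flow and Helfrich flow for spheres of revolution. The bounds hold for all derivatives, uniformly up to the poles, on every compact time interval on which the flow is smooth. The schemes are linear, have arbitrary order in space and time, and need no relation between the step sizes. These results follow from a convergence theorem for fully nonlinear parabolic systems of any order with singular terms at the poles. The theorem requires no sign condition on these terms, because a discrete Hardy inequality makes them small in Sobolev norms of high order. It also gives second order convergence of the Garfinkle--Isenberg scheme for Ricci flow on the three-sphere, for smooth solutions and under the von Neumann step size condition.
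\end{abstract}

\section{Introduction} \label{sec:intro}

Let $(\Sigma(t))_{t\in[0,T]}$ be closed hypersurfaces in $\bR^{n+1}$ that move with the normal velocity
\begin{equation} \label{eq:flow}
V=-\Delta_{\Sigma}H+G .
\end{equation}
Here $H$ is the sum of the principal curvatures and $\Delta_\Sigma$ is the Laplace--Beltrami operator. The choice $G=0$ gives surface diffusion. For $n=2$ and $G=2HK-\frac12H^3$, with $K$ the Gauss curvature, we obtain Willmore flow. Adding a spontaneous curvature and constraints on area and volume leads to Helfrich flow, a basic model for vesicles.

For general surfaces in $\bR^3$, Kov\'acs, Li and Lubich \cite{KLL21} proved convergence of a finite element method for Willmore flow and surface diffusion, in which the normal and the mean curvature are additional unknowns. Many computations, however, assume rotational symmetry and discretise only the generating curve. Mayer and Simonett \cite{MS02} used finite differences in this way to find evidence for singularities of Willmore flow. Parametric finite element methods, several with stability estimates, were introduced in \cite{BGN19,BGN21,GNZ25}, and a spectral method for vesicles in \cite{Shishkin26}. Error bounds are known when the generating curve is a graph that stays away from the axis, see \cite{DDE03} for surface diffusion and \cite{DS10} for Willmore flow. As far as we know, no convergence result is available for a reduced scheme for \eqref{eq:flow} when $\Sigma(t)$ is a sphere.

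In that case the generating curve ends on the axis. Both $H$ and $\Delta_\Sigma$ contain the reciprocal of the distance to the axis, and near the poles the resulting terms are as strong as the highest derivative. For equations of second order this difficulty has been overcome in particular cases. We refer to \cite{Eisen66,NS19} for linear and semilinear heat equations, and to \cite{NR25} for the harmonic map heat flow. For axisymmetric mean curvature flow in $\bR^3$, tori were treated in \cite{BDN21} and spheres by Deckelnick and N\"urnberg \cite{DN21}. The latter work is the closest to ours. Its authors discretise the equation in non-divergence form and work in discrete norms without the weight of the area element. Summation by parts, together with a specially designed boundary condition, shows that the singular term has a favourable sign. This gives an $\mathcal O(h^2+\dt)$ bound in a discrete $H^1$--norm if $\dt/h$ is small enough.

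The same question arises for intrinsic flows. Garfinkle and Isenberg \cite{GI03} observed critical behaviour in Ricci flow on $S^3$ with an explicit scheme that uses centred differences and reflection at the poles. Finite element methods for Ricci flow on surfaces are analysed in \cite{GGL26}, but we are not aware of a convergence proof for the scheme of \cite{GI03}.

We treat all these flows by one argument. Our main result, Theorem~\ref{thm:main}, concerns strongly parabolic systems of any order $2q$ in the polar angle $\rho$. They may be fully nonlinear and nonlocal. The singular terms are subject to a single rule: \emph{only odd quantities are divided by $\sin\rho$}, each division counting as one derivative. Their signs and sizes are irrelevant, and so is the dimension. We show that centred differences of any order $p$ on a cell-centred grid then converge with order $p$ in every discrete Sobolev norm. As in \cite{DN21}, we use the non-divergence form and unweighted norms. The new point is that division by $\sin\rho$ maps odd grid functions in $H^{s+1}$ to $H^s$ with norm at most $2/s$, uniformly in the mesh size. For large $s$ all singular terms are therefore small perturbations of the one-dimensional principal part. In return we need smooth solutions, and we claim neither stability in norms of low order nor a discrete energy law.

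Section~\ref{sec:fd} describes the equations and the schemes, and contains the Hardy inequality, a consistency estimate and the statement of the main theorem. Its proof is given in Section~\ref{sec:proof}. In Section~\ref{sec:appl} we apply it to flows of hypersurfaces and to Ricci flow. Some standard facts about discrete norms are collected in Appendix~\ref{sec:A}.

Sobolev indices are nonnegative integers, and we distinguish two kinds of constants. Those denoted by $C$ are independent of the mesh size $h$ and the time step $\dt$. Those denoted by $c,c_1,c_2,\ldots$ are, in addition, independent of the Sobolev index.

\section{Finite difference discretization} \label{sec:fd}

Let $\bT=\bR/2\pi\bZ$, which we view as a great circle through the poles $\rho=0$ and $\rho=\pi$. A function $f$ on $\bT$ has parity $\epsilon\in\{\pm1\}$ if $f(-\rho)=\epsilon f(\rho)$. It then has the same symmetry about $\pi$. We use the five operators
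\begin{gather*}
\partial_1f=f_\rho,\qquad \partial_2f=f_{\rho\rho},\qquad
\cS f=\frac{f}{\sin\rho}\quad(f\text{ odd}),\\
\cI f=\frac1\pi\int_0^\pi f,\qquad
(\cJ f)(\rho)=\int_0^\rho(f-\cI f)\quad(f\text{ even}),
\end{gather*}
to which we assign the \emph{weights} $1,2,1,0,0$, respectively. They map smooth functions to smooth functions. The operators $\partial_1$, $\cS$ and $\cJ$ reverse the parity, $\partial_2$ preserves it, and $\cI f$ is even. The unknown is $u=(u_1,\ldots,u_N)$, and each of its components has a prescribed parity.

\begin{definition} \label{def:adm}
Admissible expressions are generated in finitely many steps by the following rules.
\begin{itemize}
\item[(i)] Each component $u_\alpha$ is admissible of order $0$.
\item[(ii)] Let $e$ be admissible of order $r$, and let $\mathcal K$ be one of the five operators, of weight $w$. Then $\mathcal Ke$ is admissible of order $r+w$, provided that $e$ is odd if $\mathcal K=\cS$ and even if $\mathcal K=\cJ$.
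\item[(iii)] Let $e_1,\ldots,e_L$ be admissible with parities $\epsilon_1,\ldots,\epsilon_L$. Let $\Phi$ be smooth on a relatively open subset of $\bT\times[0,T]\times\bR^L$, and suppose that
$\Phi(-\rho,t,\epsilon_1y_1,\ldots,\epsilon_Ly_L)=\epsilon\,\Phi(\rho,t,y)$.
Then $\Phi(\rho,t,e_1,\ldots,e_L)$ is admissible with parity $\epsilon$. Its order is the largest order of the $e_\alpha$.
\end{itemize}
\end{definition}

An expression always comes with its construction. In particular $\partial_1\partial_1$ and $\partial_2$ count as different, since they will be discretised differently. We write $e[u]$ for the value of $e$, and suppress the dependence on $t$. We say that $e$ is defined along $u$ if all arguments in (iii) lie in the domains of the respective functions $\Phi$.

The linearization $L_e=L_e(t)$ at a smooth function $u$ is given by
\begin{equation} \label{eq:lin}
L_{u_\alpha}E=E_\alpha,\qquad L_{\mathcal Ke}=\mathcal KL_e,\qquad
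L_{\Phi(\rho,t,e_1,\ldots,e_L)}=\sum_\alpha a_\alpha L_{e_\alpha},
\end{equation}
where $a_\alpha=\Phi_{y_\alpha}(\rho,t,e_1[u],\ldots,e_L[u])$ has parity $\epsilon\epsilon_\alpha$. Thus $L_eE$ is a finite sum of \emph{chains}. A chain is a composition of the five operators and of multiplications by smooth functions of $(\rho,t)$, applied to a component of $E$. Its total weight is at most the order of $e$. If $E$ has the parities of $u$, then $\cS$ acts only on odd and $\cJ$ only on even functions.

We consider systems
\begin{equation} \label{eq:pde}
u_t=F[u]\qquad\text{in }\bT\times[0,T],
\end{equation}
in which $F_\alpha$ is admissible of order $2q$, $q\ge1$, and has the parity of $u_\alpha$. To form the \emph{principal part} of $L_F$, we keep only the chains of weight $2q$ that contain none of $\cS,\cI,\cJ$, and move all their coefficients to the left.

\begin{ass} \label{ass:main}
The function $u\in C^\infty(\bT\times[0,T];\bR^N)$ has the prescribed parities, $F$ is defined along $u$, and \eqref{eq:pde} holds. The principal part of $L_F$ is $-A(-\partial_2)^q$, where the matrix $A=A(\rho,t)$ satisfies $A\xi\cdot\xi>0$ for all $\xi\ne0$.
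\end{ass}

By compactness we can fix $\beta>0$ such that
\begin{equation} \label{eq:beta}
\beta\,|A\xi|^2<2A\xi\cdot\xi\qquad\text{in }\bT\times[0,T],\ \text{for all }\xi\neq0 .
\end{equation}
If $A$ is symmetric, this says that its eigenvalues are less than $2/\beta$.

Nothing is assumed about the chains that contain $\cS$. To see why, let $f$ be smooth with compact support in $[0,\infty)$ and $f(0)=0$. Differentiating $f(\rho)/\rho=\int_0^1f'(\theta\rho)\,{\rm d}\theta$ and using Minkowski's inequality, we find
\[
\|\partial_\rho^s(f/\rho)\|_{L^2}\le\int_0^1\theta^{s-\frac12}\,{\rm d}\theta\;\|\partial_\rho^{s+1}f\|_{L^2}
=\frac1{s+\frac12}\,\|\partial_\rho^{s+1}f\|_{L^2}.
\]
Such higher order Hardy inequalities are familiar from degenerate problems, see e.g.\ \cite{CS11}. We use the decay of the constant, and have to show that it survives on a grid, up to the highest frequency.

Let $h=\pi/J$ and $\rho_j=(j+\frac12)h$ for $j\in\bZ/2J\bZ$. The grid is symmetric and avoids the poles. A grid function of given parity is determined by its $J$ values in $(0,\pi)$, the others being the usual ghost values. Functions on $\bT$ are identified with their restrictions to the grid when this causes no confusion. For a real grid function $v$ we set
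\[
\hat v_k=\frac1{2J}\sum_jv_je^{-\ii k\rho_j},\qquad
\langle k\rangle=1+\operatorname{dist}(k,2J\bZ),\qquad
\|v\|_s^2=\sum_{k=-J+1}^J\langle k\rangle^{2s}|\hat v_k|^2 ,
\]
and we denote the associated inner product by $(\cdot,\cdot)_s$. Note that $\hat v_{k+2J}=-\hat v_k$ and $\|v\|_0^2=\frac1{2J}\sum_j|v_j|^2$. The trigonometric interpolant $\tilde v=\operatorname{Re}\sum_{k=-J+1}^J\hat v_ke^{\ii k\rho}$ inherits the parity of $v$, and
\begin{equation} \label{eq:sob}
\max_j|v_j|\le\|\tilde v\|_{L^\infty}\le2\|v\|_1 .
\end{equation}

We replace $\partial_1$ and $\partial_2$ by centred difference operators $D_1$ and $D_2$ of order $p\ge2$. By this we mean that their symbols are $\ii h^{-1}d_1(kh)$ and $-h^{-2}d_2(kh)$, where $d_1$ is an odd and $d_2$ an even real trigonometric polynomial with
\begin{equation} \label{eq:symb}
d_1(\xi)=\xi+\mathcal O(|\xi|^{p+1}),\qquad d_2(\xi)=\xi^2+\mathcal O(|\xi|^{p+2}),\qquad d_2>0\ \text{ in }(0,\pi].
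\end{equation}
The standard centred differences of every even order qualify. For $p=2$ they are
\begin{equation} \label{eq:three}
D_1v_j=\frac{v_{j+1}-v_{j-1}}{2h},\qquad D_2v_j=\frac{v_{j+1}-2v_j+v_{j-1}}{h^2}.
\end{equation}
The operator $\cS$ is applied pointwise, and we let $\cI_hv=\cI\tilde v$ and $\cJ_hv=\cJ\tilde v$. For $p=2$ one may instead use
\begin{equation} \label{eq:quad}
\cI_hv=\frac1J\sum_{j=0}^{J-1}v_j,\qquad
(\cJ_hv)_j=h\sum_{l=0}^{j}(v_l-\cI_hv)-\frac h2(v_j-\cI_hv),\quad 0\le j<J.
\end{equation}
These substitutions turn $e$ and $L_e$ into $e_h$ and $L_{e,h}$. The coefficients $a_\alpha$ in $L_{e,h}$ are still those of \eqref{eq:lin}, and all parities are as before.

\begin{lemma}[Discrete Hardy inequality] \label{lem:hardy}
For every odd grid function $v$ and every $s\ge1$,
\begin{equation} \label{eq:hardy}
\|\cS v\|_s\le\frac2s\,\|v\|_{s+1}.
\end{equation}
\end{lemma}
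\begin{proof}
On the grid we have $v=\sum_{k=1}^Jb_k\sin k\rho$, where $|\hat v_{\pm k}|=\frac12|b_k|$ for $k<J$ and $|\hat v_J|=|b_J|$. Put $g_l=|b_{l-1}|$ for $2\le l\le J+1$ and $g_l=0$ otherwise, so that
\begin{equation} \label{eq:gl}
\sum_l l^{2s+2}g_l^2\le2\|v\|_{s+1}^2 .
\end{equation}
As is common in spectral methods \cite{Orszag74,Shishkin26}, we divide term by term:
\[
\frac{\sin k\rho}{\sin\rho}=\sum_{l=0}^{k-1}e^{\ii(k-1-2l)\rho}.
\]
Only frequencies of modulus less than $k\le J$ occur, so there is no aliasing. Hence $w=\cS v$ satisfies $\hat w_J=0$ and $|\hat w_k|\le\sum_{l>1+|k|}g_l$ for $|k|<J$.

The rest is a Hardy inequality for series, cf.\ \cite[Chapter~9]{HLP52}. For $m\ge1$ the Cauchy--Schwarz inequality gives
\[
\Bigl(\sum_{l>m}g_l\Bigr)^2\le\sum_{l>m}l^{-s-\frac32}\sum_{l>m}l^{s+\frac32}g_l^2
\le\frac{m^{-s-\frac12}}{s+\frac12}\sum_{l>m}l^{s+\frac32}g_l^2 .
\]
Since $\sum_{m<l}m^{s-\frac12}\le l^{s+\frac12}/(s+\frac12)$, it follows that
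\[
\|w\|_s^2\le2\sum_{m\ge1}m^{2s}\Bigl(\sum_{l>m}g_l\Bigr)^2\le\frac2{(s+\frac12)^2}\sum_l l^{2s+2}g_l^2 .
\]
Together with \eqref{eq:gl} this proves \eqref{eq:hardy}.
\end{proof}

The other discrete operators satisfy, for $s\ge1$,
\begin{equation} \label{eq:bounds}
\|D_1v\|_s\le c\|v\|_{s+1},\quad\|D_2v\|_s\le c\|v\|_{s+2},\quad
\|\cI_hv\|_s,\ \|\cJ_hv\|_s\le2\|v\|_{s-1}.
\end{equation}
Moreover, if $\mathcal K_h$ is the discrete version of one of the five operators $\mathcal K$, then
\begin{equation} \label{eq:cons}
\|\mathcal K_hf-\mathcal Kf\|_s\le Ch^p
\end{equation}
for smooth $f$ of the appropriate parity, where $C$ depends on finitely many derivatives of $f$. Both facts are verified in Appendix~\ref{sec:A}.

\begin{lemma}[Consistency] \label{lem:cons}
Let $e$ be admissible of order $r$ and defined along $u$. Then there are $\delta,h_0\in(0,1]$ with the following property. If $h\le h_0$ and $E$ is a grid function with the parities of $u$ and $\|E\|_{r+1}\le\delta$, then $e_h[u+E]$ is defined, and for all $s\ge1$ and $t\in[0,T]$
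\begin{align}
\|e_h[u+E]-e[u]-L_{e,h}E\|_s&\le Ch^p+C\bigl(h^p+\|E\|_{r+1}\bigr)\|E\|_{s+r},\label{eq:taylor}\\
\|e_h[u+E]-e[u]\|_s&\le C\bigl(h^p+\|E\|_{s+r}\bigr).\label{eq:lip}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:hardy}, \eqref{eq:bounds} and \eqref{eq:prod} we have $\|L_{e,h}E\|_s\le C\|E\|_{s+r}$. Hence \eqref{eq:taylor} implies \eqref{eq:lip}. Let $R_e$ be the function on the left hand side of \eqref{eq:taylor}. We argue by induction over the construction of $e$.

In case (i) of Definition~\ref{def:adm} we have $R_e=0$. In case (ii) the claim follows from
\[
R_{\mathcal Ke}=\mathcal K_hR_e+(\mathcal K_h-\mathcal K)\,e[u]
\]
and \eqref{eq:hardy}, \eqref{eq:bounds}, \eqref{eq:cons}. In case (iii) let $w_\alpha=e_{\alpha,h}[u+E]-e_\alpha[u]$. The induction hypothesis \eqref{eq:lip} with $s=1$ gives
\[
\|w\|_1\le C\bigl(h^p+\|E\|_{r+1}\bigr).
\]
In view of \eqref{eq:sob}, $\Phi$ can therefore be evaluated once $\delta$ and $h_0$ are small, and this choice does not involve $s$. Taylor's formula yields
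\[
R_e=\sum_\alpha a_\alpha R_{e_\alpha}+\sum_\alpha w_\alpha\Psi_\alpha(\rho,t,w)
\]
with smooth functions $\Psi_\alpha$ that vanish for $w=0$. The first sum is estimated by \eqref{eq:prod} and the induction hypothesis. By \eqref{eq:moser}, the norm of the second is at most
\[
C\|w\|_1\|w\|_s\le C\bigl(h^p+\|E\|_{r+1}\bigr)\bigl(h^p+\|E\|_{s+r}\bigr).
\]
This gives \eqref{eq:taylor}.
\end{proof}

We now discretise in time. Let $\dt=T/M$, $t_m=m\dt$ and $u^m=u(\cdot,t_m)$. For a fixed parameter $\omega\ge0$ put
\[
Q=(-D_2)^q,\qquad B=I+\omega\dt\,Q .
\]
Starting from $U^0=u^0$, we compute grid functions with the parities of $u$ from
\begin{equation} \label{eq:scheme}
B\,\frac{U^{m+1}-U^m}{\dt}=F_h[U^m]+f^m,\qquad m=0,\ldots,M-1,
\end{equation}
where $F_h[U^m]$ is evaluated at $t=t_m$. The basic scheme, which we call \emph{level} $1$, has $f^m=0$. For $\omega=0$ it is the explicit Euler method. For $\omega>0$ each step requires one solve per component with a fixed, banded, positive definite matrix. This kind of stabilization goes back to Douglas and Dupont \cite{DD71}, see \cite{Smereka03,DE14} for its use in interface problems.

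Higher order in time is obtained by deferred correction, cf.\ \cite{DGR00}. If $\bar U$ is the approximation of level $i$, then the approximation of level $i+1$ solves \eqref{eq:scheme} with
\begin{equation} \label{eq:dc}
f^m=\omega Q(\bar U^{m+1}-\bar U^m)+\sum_l\gamma_{ml}\bigl(F_h[\bar U^l]-F_h[\bar U^m]\bigr).
\end{equation}
Here $\sum_l\gamma_{ml}\,g(t_l)$ is the mean value over $[t_m,t_{m+1}]$ of the polynomial that interpolates $g$ at $i+1$ consecutive times $t_l\in[0,T]$, among them $t_m$ and $t_{m+1}$.

\begin{theorem} \label{thm:main}
Let Assumption~\ref{ass:main} and \eqref{eq:beta} hold, and let $\omega\ge0$ and $i,s\ge1$. Then there are $h_0,\tau_0,C>0$ such that, whenever $h\le h_0$, $\dt\le\tau_0$ and
\begin{equation} \label{eq:cfl}
(1-\beta\omega)\,(\max d_2)^q\,\dt\le\beta h^{2q},
\end{equation}
the approximation of level $i$ exists and satisfies
\begin{equation} \label{eq:main}
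\max_{0\le m\le M}\|U^m-u^m\|_s\le C\bigl(h^p+(\dt)^i\bigr).
\end{equation}
For every admissible expression $e$ that is defined along $u$ we also have, with $h_0,\tau_0$ and $C$ depending on $e$,
\begin{equation} \label{eq:main2}
\max_{0\le m\le M}\max_j\bigl|e_h[U^m]_j-e[u](\rho_j,t_m)\bigr|\le C\bigl(h^p+(\dt)^i\bigr).
\end{equation}
\end{theorem}

Condition \eqref{eq:cfl} is void if $\omega\ge1/\beta$. For $\omega=0$ and symmetric $A$, the pair \eqref{eq:beta}, \eqref{eq:cfl} is the strict von Neumann condition for the principal part with frozen coefficients. So the poles impose no further relation between $\dt$ and $h$.

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

In order to benefit from the factor $1/s$ in \eqref{eq:hardy}, we must keep all other constants in front of terms of highest order independent of $s$. We do this first for products, then for the linearization, and finally in an energy estimate.

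By a \emph{first order multiplier} we mean an operator $\hat v_k\mapsto\mu(k)\hat v_k$ whose symbol is $2J$--periodic and satisfies $|\mu(0)|+|\mu(k+1)-\mu(k)|\le c$. Then $|\mu(k)|\le c\langle k\rangle$. One example is $D_1$. Another is $(-D_2)^{1/2}$, because $\sqrt{d_2}$ is Lipschitz continuous by \eqref{eq:symb}. We also need the first order multipliers $\Lambda$ and $\Theta$ with the symbols
\[
\langle k\rangle\qquad\text{and}\qquad\theta(k)=\max\bigl\{1,\,h^{-1}\sqrt{d_2(kh)}\bigr\}.
\]
We have $\|v\|_s=\|\Lambda^sv\|_0$, and \eqref{eq:symb} implies
\begin{equation} \label{eq:theta}
c^{-1}\langle k\rangle\le\theta(k)\le c\,\langle k\rangle,\qquad\|(\Theta^{2q}-Q)v\|_s\le\|v\|_s .
\end{equation}

\begin{lemma} \label{lem:comm}
Let $a$ be smooth on $\bT\times[0,T]$, and let $\mathcal M$ be a product of $r\ge1$ first order multipliers. Then $[\mathcal M,a]v=\mathcal M(av)-a\mathcal Mv$ satisfies
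\begin{equation} \label{eq:comm}
\|[\mathcal M,a]v\|_s\le C\|v\|_{s+r-1},\qquad s\ge0 .
\end{equation}
Furthermore,
\begin{equation} \label{eq:mult}
\|av\|_s\le\|a\|_{L^\infty}\|v\|_s+C\|v\|_{s-1},\qquad s\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $r=1$, and let $a=\sum_{l\in\bZ}a_le^{\ii l\rho}$ be the Fourier series of $a$. The $k$th coefficient of $[\mathcal M,a]v$ is $\sum_la_l(\mu(k)-\mu(k-l))\hat v_{k-l}$. Since $\langle k\rangle\le(1+|l|)\langle k-l\rangle$, and since $\langle k\rangle^s|\hat v_k|$ is $2J$--periodic, we obtain
\[
\|[\mathcal M,a]v\|_s\le c\sum_l(1+|l|)^{s+1}|a_l|\,\|v\|_s\le C\|v\|_s .
\]
The case $r>1$ follows from $[\mathcal M_1\mathcal M_2,a]=\mathcal M_1[\mathcal M_2,a]+[\mathcal M_1,a]\mathcal M_2$. Finally, \eqref{eq:mult} is a consequence of $\Lambda^s(av)=a\Lambda^sv+[\Lambda^s,a]v$ and \eqref{eq:comm}.
\end{proof}

\begin{lemma} \label{lem:small}
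There is a constant $c_1$, independent of $s$, such that
\begin{equation} \label{eq:small}
\|L_{F,h}E+AQE\|_s\le\frac{c_1}s\,\|E\|_{s+2q}+C\|E\|_{s+2q-1}
\end{equation}
for all $s\ge2$, all $t\in[0,T]$ and all grid functions $E$ with the parities of $u$.
\end{lemma}
\begin{proof}
By \eqref{eq:hardy}, \eqref{eq:bounds} and \eqref{eq:mult}, each factor $\mathcal K$ of weight $w$ in a chain obeys
\[
\|\mathcal Kv\|_\sigma\le b_{\mathcal K}(\sigma)\|v\|_{\sigma+w}+C\|v\|_{\sigma+w-1},\qquad\sigma\ge1 .
\]
Here $b_{\mathcal K}=2/\sigma$ for $\cS$, $b_{\mathcal K}=0$ for $\cI_h$ and $\cJ_h$, and $b_{\mathcal K}=c$ for $D_1$, $D_2$ and the multiplications. Composing these estimates, we see that a chain $\mathcal C$ of weight $w$ satisfies
\[
\|\mathcal CE\|_s\le b\,\|E\|_{s+w}+C\|E\|_{s+w-1},
\]
where $b$ is the product of the numbers $b_{\mathcal K}(\sigma)$, each taken at some $\sigma\ge s$. The number of chains and their lengths depend only on $F$. Hence the right hand side of \eqref{eq:small} bounds all chains of weight less than $2q$, as well as all chains that contain $\cS$, $\cI_h$ or $\cJ_h$.

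In the remaining chains we move the coefficients to the left. Each exchange with $D_1$ or $D_2$ produces a commutator, and thus by \eqref{eq:comm} an error of size at most $C\|E\|_{s+2q-1}$. What is left is $-AQE$, by Assumption~\ref{ass:main}.
\end{proof}

The next lemma is the stability estimate. It involves the defect of the time discretization,
\begin{equation} \label{eq:defect}
\phi^m=B\,\frac{u^{m+1}-u^m}{\dt}-F[u^m]
=\omega Q(u^{m+1}-u^m)+\frac1\dt\int_{t_m}^{t_{m+1}}\bigl(u_t-u_t(\cdot,t_m)\bigr)\,{\rm d}t .
\end{equation}

\begin{lemma} \label{lem:stab}
There is $s_0\ge2q+1$ such that for every $s\ge s_0$ there are $\zeta_0,C>0$ with the following property. Let $\dt\le\beta$ satisfy \eqref{eq:cfl}, and let $U^0$ and $f^m$ be grid functions with the parities of $u$ such that
\[
\zeta:=h^p+\|U^0-u^0\|_{s+q}+\max_m\|f^m-\phi^m\|_{s-q}\le\zeta_0 .
\]
Then the solution of \eqref{eq:scheme} exists, and $E^m=U^m-u^m$ satisfies
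\begin{equation} \label{eq:stab}
\max_m\|E^m\|_s+\max_m\Bigl\|\frac{E^{m+1}-E^m}{\dt}\Bigr\|_{s-2q}\le C\zeta .
\end{equation}
\end{lemma}
\begin{proof}
Let $s\ge2q+1$, and take $\delta,h_0$ from Lemma~\ref{lem:cons} for $e=F$. We may assume that $h\le h_0$. Suppose that $U^m$ exists and that $\varepsilon_m:=h^p+\|E^m\|_{2q+1}\le\delta$. Since $B$ is invertible and preserves parities, $U^{m+1}$ exists, and
\begin{equation} \label{eq:err}
B(E^{m+1}-E^m)=\dt\,Y^m,\qquad Y^m=F_h[U^m]-F[u^m]+f^m-\phi^m .
\end{equation}
We write $Y^m=-A\Theta^{2q}E^m+G^m$, with $A$ evaluated at $t_m$. Then \eqref{eq:taylor}, \eqref{eq:theta} and \eqref{eq:small}, used with the index $s-q\geq2$, show that
\begin{equation} \label{eq:G}
\|G^m\|_{s-q}\le\Bigl(\frac{c_1}{s-q}+C\varepsilon_m\Bigr)\|E^m\|_{s+q}+C\|E^m\|_{s+q-1}+C\zeta .
\end{equation}

Let $\mathcal E_m=(BE^m,E^m)_s$, so that $\mathcal E_m\ge\|E^m\|_s^2$ and $\mathcal E_0\le C\zeta^2$. From \eqref{eq:err} we get
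\[
\mathcal E_{m+1}-\mathcal E_m=2\dt\,(Y^m,E^m)_s+(\dt)^2(B^{-1}Y^m,Y^m)_s .
\]
The symbol of $\dt\,B^{-1}\Theta^{2q}$ is at most $\beta$. Indeed, where $\theta=1$ it is at most $\dt$. Elsewhere it equals $\dt\,\theta^{2q}/(1+\omega\dt\,\theta^{2q})$, and the bound follows from $\theta^{2}\le h^{-2}\max d_2$ and \eqref{eq:cfl}. With $z=\Lambda^s\Theta^qE^m$ and $y=\Lambda^s\Theta^{-q}Y^m$ we therefore have
\begin{equation} \label{eq:en1}
\frac{\mathcal E_{m+1}-\mathcal E_m}{\dt}\le2(y,z)_0+\beta\|y\|_0^2 .
\end{equation}
Next, $y=-Az+g$, where
\[
g=\Lambda^s\Theta^{-q}\bigl(G^m+[\Theta^q,A]\Theta^qE^m\bigr)-[\Lambda^s,A]\Theta^qE^m .
\]
By \eqref{eq:theta} and \eqref{eq:comm},
\begin{equation} \label{eq:g}
\|g\|_0\le c\,\|G^m\|_{s-q}+C\|E^m\|_{s+q-1},\qquad\|E^m\|_{s+q}\le c\,\|z\|_0 .
\end{equation}
In view of \eqref{eq:beta} there is $\eta>0$, independent of $s$, with $2A\xi\cdot\xi-\beta|A\xi|^2\ge2\eta|\xi|^2$. We apply this at each grid point and use Young's inequality to obtain
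\[
2(y,z)_0+\beta\|y\|_0^2\le-\eta\|z\|_0^2+c\,\|g\|_0^2 .
\]
Combining this with \eqref{eq:G}--\eqref{eq:g}, we arrive at
\begin{equation} \label{eq:en2}
\frac{\mathcal E_{m+1}-\mathcal E_m}{\dt}+3c_2\|E^m\|_{s+q}^2
\le\Bigl(\frac{c_3}{(s-q)^2}+C\varepsilon_m^2\Bigr)\|E^m\|_{s+q}^2+C\|E^m\|_{s+q-1}^2+C\zeta^2,
\end{equation}
where $c_2,c_3>0$ do not depend on $s$.

We now choose $s_0\ge2q+1$ with $c_3\le c_2(s_0-q)^2$, and fix $s\ge s_0$. Then we choose $\varepsilon\in(0,\delta]$ with $C\varepsilon^2\le c_2$, for the constant $C$ in \eqref{eq:en2}. Comparing symbols gives
\[
C\|E^m\|_{s+q-1}^2\le c_2\|E^m\|_{s+q}^2+C'\|E^m\|_s^2 .
\]
Hence, as long as $\varepsilon_m\le\varepsilon$,
\[
\mathcal E_{m+1}\le(1+C\dt)\,\mathcal E_m+C\dt\,\zeta^2 .
\]
If $\varepsilon_0,\ldots,\varepsilon_m\le\varepsilon$, the discrete Gronwall lemma yields $\|E^{m+1}\|_s\le C_*\zeta$, with $C_*$ independent of $m$. It follows that $\varepsilon_{m+1}\le(1+C_*)\zeta$. Since $\varepsilon_0\le\zeta$, induction proves the first bound in \eqref{eq:stab}, provided that $(1+C_*)\zeta_0\le\varepsilon$. The second follows from \eqref{eq:err} and \eqref{eq:lip}, because $B^{-1}$ does not increase any of the norms.
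\end{proof}

We complete the proof of Theorem~\ref{thm:main} by showing, by induction on the level $i$, that for every $s$ and all sufficiently small $h$ and $\dt$ with \eqref{eq:cfl}
\begin{equation} \label{eq:ind}
\max_m\|E^m\|_s+\max_m\Bigl\|\frac{E^{m+1}-E^m}{\dt}\Bigr\|_s\le C\bigl(h^p+(\dt)^i\bigr).
\end{equation}
The norms increase with $s$. By Lemma~\ref{lem:stab} it therefore suffices to prove that $f^m-\phi^m=\mathcal O(h^p+(\dt)^i)$ in every norm $\|\cdot\|_s$. For $i=1$ this is clear from \eqref{eq:defect} and \eqref{eq:sample}.

Suppose that the error $\bar E$ of level $i$ satisfies \eqref{eq:ind}, and let $Z^l=F_h[\bar U^l]-F[u^l]$. The weights $\gamma_{ml}$ are bounded, sum to one and vanish for $|l-m|>i$, and the quadrature is exact for polynomials of degree $i$. As $u_t=F[u]$, we deduce from \eqref{eq:dc} and \eqref{eq:defect} that
\[
f^m-\phi^m=\omega Q(\bar E^{m+1}-\bar E^m)+\sum_l\gamma_{ml}(Z^l-Z^m)+\mathcal O\bigl((\dt)^{i+1}\bigr)
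\]
in every norm. Furthermore, \eqref{eq:taylor} gives
\[
Z^l-Z^m=L_{F,h}(t_l)(\bar E^l-\bar E^m)+\bigl(L_{F,h}(t_l)-L_{F,h}(t_m)\bigr)\bar E^m+\mathcal O\bigl(h^p+(\dt)^{2i}\bigr).
\]
The coefficients of the chains are smooth in $t$. By \eqref{eq:ind}, the three terms that contain $\bar E$ are thus $\mathcal O(\dt\,(h^p+(\dt)^i))$. Hence $f^m-\phi^m=\mathcal O(h^p+(\dt)^{i+1})$, which is what we need for level $i+1$. This proves \eqref{eq:main}. The bound \eqref{eq:main2} follows from \eqref{eq:main}, \eqref{eq:lip} and \eqref{eq:sob}.

\begin{rem}
The rule that only odd quantities are divided by $\sin\rho$ cannot simply be dropped. If $v$ is a smooth radial solution of the heat equation on $S^3$, then the even function $u=v\sin^2\rho$ solves
\[
u_t=u_{\rho\rho}-2\cot\rho\;u_\rho+\frac{2u}{\sin^2\rho}.
\]
Discretise the right hand side with \eqref{eq:three}, and multiply the resulting $J\times J$ matrix by $h^2$. The Gershgorin discs of its first and last row have centre $9+\mathcal O(h^2)$ and radius $1+\mathcal O(h^2)$. All other discs lie in $\{\operatorname{Re}z\le\frac89+\mathcal O(h^2)\}$. For small $h$ the discrete operator therefore has an eigenvalue with real part at least $7h^{-2}$, and the explicit scheme is unstable.
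\end{rem}

\section{Applications} \label{sec:appl}

\subsection{Spheres of revolution}
Let $n\ge2$. A \emph{profile} is a smooth map $x=(R,Z):\bT\to\bR^2$ such that $R$ is odd, $Z$ is even, $x_\rho\ne0$ on $\bT$ and $R>0$ in $(0,\pi)$. It generates the smooth immersion
\[
S^n\ni(\vartheta\sin\rho,\cos\rho)\mapsto(R(\rho)\vartheta,Z(\rho))\in\bR^{n+1},\qquad\vartheta\in S^{n-1}.
\]
Conversely, restricting a smooth sphere of revolution to a great circle through its poles gives a profile. As $Z_\rho$ vanishes at the poles, $R_\rho$ does not, and so $\cS R>0$ on all of $\bT$.

The length element, tangent, normal and principal curvatures are the admissible expressions
\[
\ell=|\partial_1x|,\quad\tau=\frac{\partial_1x}{\ell},\quad\nu=(-\tau_2,\tau_1),\quad
\varkappa_1=\frac{\partial_2x\cdot\nu}{\ell^2},\quad\varkappa_2=\frac{\cS\tau_2}{\cS R},
\]
and $H=\varkappa_1+(n-1)\varkappa_2$. If $g$ is even and admissible of order $r$, then
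\begin{equation} \label{eq:LB}
\Delta_\Sigma g=\frac1{\ell^2}\Bigl(\partial_2g-\frac{\partial_1x\cdot\partial_2x}{\ell^2}\,\partial_1g+(n-1)\,\partial_1R\,\frac{\cS\partial_1g}{\cS R}\Bigr)
\end{equation}
is even and admissible of order $r+2$. On the grid the factors $\sin\rho_j$ cancel in the two quotients. The scheme thus divides by $R_j$, and uses the same formula at every node.

We consider the laws
\begin{equation} \label{eq:law}
x_t\cdot\nu=V:=(-\Delta_\Sigma)^{q-1}\psi(\varkappa_1,\varkappa_2)+G .
\end{equation}
Here $\psi$ is smooth near the values taken by the curvatures, and $\psi_1=\partial\psi/\partial\varkappa_1>0$ there. The term $G$ is an even admissible expression of order at most $2q$ that is defined along the solution and invariant under reparameterization. We require that each of its chains of weight $2q$ contains $\cI$. Surface integrals are permitted, since $\int_\Sigma g$ is a constant multiple of $\cI(gR^{n-1}\ell)$.

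For $q=2$ and $\psi=H$ this covers surface diffusion and Willmore flow. It also covers Helfrich flow, for which $n=2$ and
\[
G=2(H-H_0)\varkappa_1\varkappa_2-\tfrac12(H^2-H_0^2)H+\lambda_1+\lambda_2H .
\]
The multipliers are determined by $\int_\Sigma V=\int_\Sigma VH=0$, and they are smooth functions of surface integrals as long as $H$ is not constant on $\Sigma(t)$. For $q=1$ we obtain mean curvature flow, inverse mean curvature flow and the Gauss curvature flow of strictly convex hypersurfaces. For $q\ge3$ we obtain the polyharmonic flows.

To make \eqref{eq:law} strongly parabolic we add a tangential velocity:
\begin{equation} \label{eq:param}
x_t=V\nu+\Bigl(\cJ(\ell\varkappa_1V)+\ell^{-2q-1}(-\partial_2)^{q-1}(\partial_1x\cdot\partial_2x)\Bigr)\tau .
\end{equation}
The first tangential term preserves parameterizations of constant speed, as in \cite{HLS94}. The second vanishes for such parameterizations and damps deviations from them. As a result, solvability of \eqref{eq:param} is not an additional assumption.

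\begin{lemma} \label{lem:param}
Let a smooth family of profiles satisfy \eqref{eq:law} on $[0,T]$. Then its reparameterization $x$ of constant speed satisfies Assumption~\ref{ass:main} for the system \eqref{eq:param}, with
\begin{equation} \label{eq:A}
A=\ell^{-2q}\bigl(\psi_1\,\nu\otimes\nu+\tau\otimes\tau\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Denote the given family by $\bar x$. Since $|\bar x_\rho|$ is even and positive,
\[
\varphi(\rho,t)=\pi\int_0^\rho|\bar x_\rho|\Big/\int_0^\pi|\bar x_\rho|
\]
defines a smooth family of odd diffeomorphisms of $\bT$. Hence $x=\bar x\circ\varphi^{-1}$ is a smooth family of profiles for which $\ell$ depends only on $t$. In particular $\partial_1x\cdot\partial_2x=0$. We have $x_t=V\nu+w\tau$, where $w=x_t\cdot\tau$ is odd and thus vanishes at $0$ and $\pi$. From $\nu_\rho=-\ell\varkappa_1\tau$ we get
\[
\ell_t=x_{t\rho}\cdot\tau=w_\rho-\ell\varkappa_1V .
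\]
As $\ell_t$ is independent of $\rho$, it follows that $w=\cJ(\ell\varkappa_1V)$. So $x$ solves \eqref{eq:param}.

The right hand side of \eqref{eq:param} is admissible of order $2q$, with odd first and even second component. It remains to find the principal part. Every chain of $\varkappa_2$ contains $\cS$, while the chains of weight two in $\varkappa_1$ add up to $\ell^{-2}\nu\cdot\partial_2E$. By \eqref{eq:LB}, each application of $\Delta_\Sigma$ contributes a factor $\ell^{-2}\partial_2$. Neither $G$ nor the term with $\cJ$ contributes. The normal velocity therefore yields $-\psi_1\ell^{-2q}\nu\cdot(-\partial_2)^qE$, and the tangential velocity yields $-\ell^{-2q}\tau\cdot(-\partial_2)^qE$. This is \eqref{eq:A}.
\end{proof}

\begin{theorem} \label{thm:surf}
Let $x$ be as in Lemma~\ref{lem:param}, let $i,s\ge1$, and let
\[
\omega>\tfrac12\max_{\bT\times[0,T]}\ell^{-2q}\max\{1,\psi_1\}.
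\]
Then there are $h_0,\tau_0,C>0$ such that for all $h\le h_0$ and $\dt\le\tau_0$ the approximation $(X^m)$ of level $i$ for \eqref{eq:param} exists. Its trigonometric interpolants $\tilde X^m$ are profiles, and
\[
\max_{0\le m\le M}\|\tilde X^m-x(\cdot,t_m)\|_{C^s(\bT)}\le C\bigl(h^p+(\dt)^i\bigr).
\]
The discrete normal, both discrete principal curvatures and the discrete normal velocity converge at the same rate, uniformly at all nodes.
\end{theorem}
\begin{proof}
The number $\beta=1/\omega$ satisfies \eqref{eq:beta} for the matrix \eqref{eq:A}, and it makes \eqref{eq:cfl} void. We apply Theorem~\ref{thm:main} with the index $s+1$, and then use \eqref{eq:sample}, \eqref{eq:interp} and the embedding $H^{s+1}\subset C^s$. The conditions $x_\rho\neq0$ and $\cS R>0$ are stable under small $C^1$ perturbations with the right parities, so $\tilde X^m$ is a profile. The last statement is \eqref{eq:main2}.
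\end{proof}

For the flows \eqref{eq:flow} the condition reads $\omega>\frac12(\pi/L)^4$, where $L$ is the minimum over $[0,T]$ of the length of the generating curve from pole to pole. With \eqref{eq:three} and \eqref{eq:quad} the matrix $B$ is pentadiagonal, and a time step costs $\mathcal O(J)$ operations.

\subsection{Ricci flow}
Garfinkle and Isenberg \cite{GI03} study the metrics
\[
g=e^{2X}\bigl(e^{-2W}{\rm d}\rho^2+e^{2W}\sin^2\rho\;g_{S^2}\bigr),\qquad W=Y\sin^2\rho,
\]
on $S^3$, where the unknowns $X$ and $Y$ are even. Let
\[
P=\sin\rho\;\partial_1Y+2Y\cos\rho,\qquad W'=P\sin\rho,\qquad X'=\partial_1X,
\]
and introduce the entire functions $a(z)=(1-e^{-4z})/z$ and $b(z)=(1-4z-e^{-4z})/z^2$. The equations of \cite[Section~2]{GI03} for the volume normalised Ricci--DeTurck flow then read
\begin{subequations} \label{eq:ricci}
\begin{align}
X_t&=e^{2(W-X)}\Bigl[\partial_2X+2\cos\rho\,\cS X'-2+\tfrac12\bigl((X')^2+(W')^2\bigr)+3X'W'\\
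&\hspace{25mm}+Ya(W)\bigl(\tfrac12+\sin^2\rho+W'\sin2\rho\bigr)\Bigr]+\tfrac13\bar r,\nonumber\\
Y_t&=e^{2(W-X)}\Bigl[\partial_2Y+6\cos\rho\,\cS\partial_1Y-8Y-\tfrac32Y^2b(W)\\
&\hspace{25mm}+Ya(W)\bigl(1-2\cos\rho\,\cS X'-4P\cos\rho\bigr)\nonumber\\
&\hspace{25mm}-\tfrac12\bigl((\cS X')^2+P^2+6P\,\cS X'\bigr)\Bigr].\nonumber
\end{align}
\end{subequations}
Here the average scalar curvature is
\[
\bar r=\frac{2\,\cI\bigl(e^{X+3W}\bigl[e^{-4W}-1-2W'\sin2\rho+(3+(X'+W')^2)\sin^2\rho\bigr]\bigr)}{\cI\bigl(e^{3X+W}\sin^2\rho\bigr)} .
\]
In passing from \cite{GI03} to \eqref{eq:ricci} we have used only pointwise algebraic identities, which hold on the grid as well. The scheme of \cite[Section~3]{GI03} uses our grid, the differences \eqref{eq:three}, even reflection and the explicit Euler method. It is therefore \eqref{eq:scheme} with $\omega=0$ and $f^m=0$. The quadrature for $\bar r$ is not specified there, and we take the midpoint rule in \eqref{eq:quad}.

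\begin{theorem} \label{thm:ricci}
Let $(X,Y)$ be an even solution of \eqref{eq:ricci} that is smooth on $\bT\times[0,T]$, and let $0<\lambda<\frac12\min e^{2(X-W)}$. Then for every $s\ge1$ there are $h_0,C>0$ such that the Garfinkle--Isenberg scheme satisfies
\[
\max_{0\le m\le M}\bigl(\|X^m-X(\cdot,t_m)\|_s+\|Y^m-Y(\cdot,t_m)\|_s\bigr)\le Ch^2
\]
for $h\le h_0$ and $\dt\le\lambda h^2$.
\end{theorem}
\begin{proof}
In \eqref{eq:ricci} the operator $\cS$ acts only on the odd expressions $\partial_1X$ and $\partial_1Y$. Both right hand sides are thus even and admissible of order two, and $A=e^{2(W-X)}I$. We have $\max d_2=4$ for \eqref{eq:three}, so that \eqref{eq:beta} and \eqref{eq:cfl} hold with $\beta=4\lambda$. Theorem~\ref{thm:main} with $p=2$ and $i=1$ gives the result.
\end{proof}

The smoothness assumption includes the initial time. The particular initial metrics in \cite{GI03} are only piecewise smooth, and would have to be smoothed for the theorem to apply.

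\appendix
\section{Properties of the discrete norms} \label{sec:A}

For a function $f=\sum_{k\in\bZ}f_ke^{\ii k\rho}$ on $\bT$ we set $\|f\|_{H^s}^2=\sum_k(1+|k|)^{2s}|f_k|^2$.

\begin{lemma}
Let $s\ge1$. For $f\in H^s(\bT)$ and every grid function $v$,
\begin{equation} \label{eq:sample}
\|f\|_s\le3\|f\|_{H^s},\qquad\|\tilde v\|_{H^s}\le\|v\|_s .
\end{equation}
For smooth functions $f$ and $a$,
\begin{align}
\|\tilde f-f\|_{H^s}&\le Ch^p,\label{eq:interp}\\
\|av\|_s&\le C\|v\|_s .\label{eq:prod}
\end{align}
Finally, let $\Psi(\rho,t,z)$ be smooth for $|z|\le\delta_1$ with $\Psi(\rho,t,0)=0$. Then every vector valued grid function $w$ with $2\|w\|_1\le\delta_1$ satisfies
\begin{equation} \label{eq:moser}
\|w_\alpha\Psi(\cdot,t,w)\|_s\le C\|w\|_1\|w\|_s .
\end{equation}
\end{lemma}
\begin{proof}
The discrete Fourier coefficients of $f$ are $\hat f_k=\sum_l(-1)^lf_{k+2Jl}$. For $|k|\le J$ and $l\neq0$ we have $\langle k\rangle\le(1+|k+2Jl|)/|l|$. The Cauchy--Schwarz inequality therefore gives
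\[
\langle k\rangle^{2s}|\hat f_k|^2\le\Bigl(1+\frac{\pi^2}3\Bigr)\sum_l(1+|k+2Jl|)^{2s}|f_{k+2Jl}|^2 .
\]
Summation over $k$ proves the first bound in \eqref{eq:sample}, and the second is immediate. The formula for $\hat f_k$ also shows that $\|\tilde f-f\|_{H^s}\le2\sum_{|k|\ge J}(1+|k|)^s|f_k|$, which implies \eqref{eq:interp}.

The grid function $av$ is the restriction of $a\tilde v$, so that \eqref{eq:prod} follows from \eqref{eq:sample}. Likewise $w_\alpha\Psi(\cdot,t,w)$ is the restriction of $\tilde w_\alpha\Psi(\cdot,t,\tilde w)$, and $\|\tilde w\|_{L^\infty}\le\delta_1$ by \eqref{eq:sob}. We recall the Moser estimates
\[
\|fg\|_{H^s}\le C\bigl(\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s}\bigr),\qquad
\|\Psi(\cdot,t,\tilde w)\|_{H^s}\le C\|\tilde w\|_{H^s},
\]
see \cite[Chapter~13, Section~3]{Taylor11}. The explicit dependence of $\Psi$ on $\rho$ does not affect the proof of the second one, because $|\partial_\rho^l\Psi(\rho,t,z)|\le C|z|$ for $l\le s$. Combining them with $|\Psi|\le C|z|$, \eqref{eq:sob} and \eqref{eq:sample} yields \eqref{eq:moser}.
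\end{proof}

It remains to verify \eqref{eq:bounds} and \eqref{eq:cons}. For $r=1,2$ and all real $\xi$, \eqref{eq:symb} implies $|d_r(\xi)|\le c|\xi|^r$ and $|d_r(\xi)-\xi^r|\le c|\xi|^{r+p}$. The first inequality gives \eqref{eq:bounds} for $D_r$. The second gives $\|D_rf-\partial_rf\|_{H^s}\le ch^p\|f\|_{H^{s+r+p}}$ when $D_r$ acts on functions on $\bT$, and \eqref{eq:cons} follows from \eqref{eq:sample}. For $\cS$ the left hand side of \eqref{eq:cons} vanishes.

Both versions of $\cI_h$ satisfy $|\cI_hv|\le\|v\|_0$. On even grid functions the two versions of $\cJ_h$ annihilate constants and have the symbols $1/(\ii k)$ and $\frac h{2\ii}\cot\frac{kh}2$ for $0<|k|<J$. Both are at most $1/|k|$ in modulus, which completes the proof of \eqref{eq:bounds}. For the versions based on interpolation, \eqref{eq:cons} follows from \eqref{eq:interp} and \eqref{eq:sample}. For \eqref{eq:quad} it holds with $p=2$, since the midpoint rule has order two and the two symbols differ by $\mathcal O(h^2|k|)$.

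\end{document}
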